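\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{fact}[prop]{Fact}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Height functions and the homotopy type of spaces of
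locally convex curves in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N.~C.~Saldanha determined the homotopy type of the space of curves in
$\Ss^2$ with positive geodesic curvature and prescribed initial and final
frames. For closed curves, the two non-contractible components are
equivalent to $(\Omega\Ss^3)\vee\Ss^2\vee\Ss^6\vee\cdots$ and
$(\Omega\Ss^3)\vee\Ss^4\vee\Ss^8\vee\cdots$.
We give a short proof of the full result by sending each curve to its
last coordinate, a function without triple zeros.
Up to homotopy, this identifies the space of curves with an explicit open
subset of the universal cover of the space of such functions.
The cover accounts for $\Omega\Ss^3$, and the spheres come from a bound
on the number of zeros when the coordinate is non-negative.
\end{abstract}

\section{Introduction}

By a \emph{locally convex} curve we mean a smooth map
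$\gamma:[0,1]\to\Ss^2$ with $\det(\gamma,\gamma',\gamma'')>0$ everywhere.
Applying Gram--Schmidt to these three vectors gives the
\emph{Frenet frame} $\fF_\gamma(t)\in SO_3$.
Write $\cL_Q$ for the space of locally convex curves with
$\fF_\gamma(0)=I$ and $\fF_\gamma(1)=Q$.
By a theorem of Little \cite{Little}, $\cL_I$ splits into three
components, denoted $\cL_{-\one,c}$, $\cL_{+\one}$ and $\cL_{-\one,n}$.
The first is contractible (\cite{Anisov}, \cite{ShapiroM}).
The other two were identified by Saldanha \cite{S}, and our purpose is
to give a short proof of his result.

\begin{theo}[Saldanha]
\label{theo:main}
There are homotopy equivalences
\[
\cL_{+\one}\simeq(\Omega\Ss^3)\vee\Ss^2\vee\Ss^6\vee\Ss^{10}\vee\cdots,
\quad
\cL_{-\one,n}\simeq(\Omega\Ss^3)\vee\Ss^4\vee\Ss^8\vee\Ss^{12}\vee\cdots.
\]
\end{theo}

These spaces arise in the study of linear ODEs of order three.
Early work, such as \cite{ShapiroShapiro}, counted connected components;
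partial results on their higher topology are in \cite{S1} and \cite{SaSha}.
The proof in \cite{S} removes certain submanifolds of multiconvex curves
and constructs explicit spheres transversal to them.
It shows that the complement is equivalent to $\Omega\Ss^3$ by adding
loops to curves, by grafting, and by a case analysis of Bruhat cells.
Goulart and Saldanha (\cite{GS1}, \cite{GS2}) reprove and generalize this
last step using a CW complex indexed by itineraries of curves;
with Alves \cite{AGS} they solve the corresponding problem in $\Ss^3$.

\medskip

The general statement involves the double cover $\Pi:\Ss^3\to SO_3$ by
the unit quaternions. Lift $\fF_\gamma$ to a path in $\Ss^3$ starting at
$\one$. If $\Pi(z)=Q$, the endpoint of this lift splits $\cL_Q$ into two
open subsets $\cL_z$ and $\cL_{-z}$.
A locally convex curve $\gamma$ is \emph{convex} if, for every non-zero
linear form $\ell$, the function $\ell\circ\gamma$ has at most two zeros
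in $(0,1)$, counted with multiplicity.
We call $z$ \emph{convex} if $\cL_z$ contains a convex curve.
In this notation, $\cL_{-\one,c}$ and $\cL_{-\one,n}$ are the sets of
convex and of non-convex curves in $\cL_{-\one}$.

\begin{theo}[Saldanha]
\label{theo:mainplus}
For every $z\in\Ss^3$ there is a homotopy equivalence
\[
\cL_z\simeq
\begin{cases}
(\Omega\Ss^3)\vee\Ss^0\vee\Ss^4\vee\Ss^8\vee\cdots,
 & \text{if $z$ is convex},\\
(\Omega\Ss^3)\vee\Ss^2\vee\Ss^6\vee\Ss^{10}\vee\cdots,
 & \text{if $-z$ is convex},\\
\Omega\Ss^3, & \text{otherwise}.
\end{cases}
\]
The three cases are represented by $z=-\one$, $z=\one$ and $z=\bfi$.
\end{theo}

Our proof studies a single map, which takes $\gamma$ to its \emph{height}
$f=\langle\gamma,e_3\rangle$. Local convexity prevents $f$, $f'$ and
$f''$ from vanishing simultaneously.
Section~\ref{sect:topology} contains general topological facts.
In Section~\ref{sect:triple} we show that the relevant space of functions
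without triple zeros is equivalent to $\Omega\Ss^2$, so that its
universal cover is equivalent to $\Omega\Ss^3$.
This goes back to Arnold \cite{Arnold} and Vassiliev (\cite{V1}, \cite{V2}),
but we include a proof.

The main step is in Section~\ref{sect:height}.
The curves of a given height $f$ form weakly contractible sets, indexed
by an angle $\Theta$ in a coset of $2\pi\ZZ$.
There is just one constraint: if $f$ is non-negative and has $k$ interior
zeros, then $\Theta>k\pi$.
Section~\ref{sect:cover} matches the values of $\Theta$ with the sheets
of the universal cover, and so identifies $\cL_z$ with an open subset of
that cover. In Section~\ref{sect:nonneg} we see that each sheet of
non-negative functions contributes one cell in every dimension $k$, and
that these cells cancel in pairs.
The constraint $k\pi<\Theta$ truncates the list of cells, and a sphere
survives exactly when the last one has even dimension.
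Section~\ref{sect:proof} reads off the theorems.

The general plan of attaching cells trivially to a space equivalent to
$\Omega\Ss^3$ is taken from \cite{S}, and the zeros of $f$ are among the
moments recorded by the itineraries of \cite{GS1}.
Our proof does not depend on the results of those papers.
It needs no Bruhat cells, added loops, grafting or explicit spheres, and
it treats all $z$ at once.
Besides textbook topology, it uses only the two facts quoted in the next
section.

\section{Spaces of curves and microfibrations}
\label{sect:topology}

Let $\Up$ be the group of upper triangular $3\times3$ matrices with
positive diagonal; it is a convex set.
For $\gamma:[0,1]\to\RR^3$ let $J_\gamma$ be the matrix with columns
$\gamma,\gamma',\gamma''$, and let $W_\gamma=\det J_\gamma$.
If $W_\gamma>0$, the frame is determined by $J_\gamma\in\fF_\gamma\Up$.
Multiplying $\gamma$ by a positive function affects neither its frame nor
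its convexity, and positive functions form a convex set.
We therefore \emph{drop the condition $|\gamma|=1$}. From now on,
\[
\cL_Q=\{\gamma\in C^\infty([0,1],\RR^3)\;:\;
W_\gamma>0,\ J_\gamma(0)\in\Up,\ J_\gamma(1)\in Q\,\Up\}.
\]
This is an open subset of the Fr\'echet space of curves for which
$J_\gamma(0)$ and $Q^{-1}J_\gamma(1)$ are upper triangular.

\begin{fact}[Palais \cite{Palais}]
\label{fact:palais}
An open subset $O$ of a Fr\'echet space $V$ has the homotopy type of a CW
complex. If $\iota:V'\to V$ is a continuous linear map of Fr\'echet
spaces with dense image, then $\iota^{-1}(O)\to O$ is a homotopy
equivalence.
\end{fact}

Since $\Omega\Ss^3$ also has the homotopy type of a CW complex, it is
enough to prove the theorems up to weak equivalence.
Fact~\ref{fact:palais} also shows that curves of class $C^r$, $r\ge2$,
give the same homotopy type. Prescribing the speed at the endpoints, as is
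done in \cite{S}, only removes a contractible factor (reparametrize).

A map $p:E\to X$ is a \emph{microfibration} if, for every homotopy
$\DD^n\times[0,1]\to X$, every lift over $\DD^n\times\{0\}$ extends to a
lift over $\DD^n\times[0,\epsilon]$ for some $\epsilon>0$.
This property is preserved by composition, by restriction over a subset of
$X$, and by lifting $p$ to a covering space of $X$.

Our examples are all of one kind. If a continuous linear map $p$ has a
continuous linear right inverse $\rho$, then its restriction to an open
set is a microfibration: lift $y_s$ to $x_0+\rho(y_s-y_0)$.
In particular, let $V$ be a space of curves defined by linear conditions
on the $2$-jets at $0$ and $1$, and let $p:V\to p(V)$
\emph{forget some of the coordinates}. Then $p$ is a microfibration on
every open subset of $V$. To define $\rho$, choose the missing end jets
as linear functions of the given ones and interpolate them by polynomials
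of degree at most five.

\begin{fact}[Weiss {\cite[Lemma 2.2]{Weiss}}]
\label{fact:weiss}
A microfibration whose fibers are weakly contractible (in particular,
non-empty) is a Serre fibration, and hence a weak equivalence.
\end{fact}

We also need the following consequence; compare Raptis \cite{Raptis}.

\begin{coro}
\label{coro:weiss}
Let $p:E\to X$ be a microfibration. If some map $\psi:E\to F$ restricts
to a weak equivalence on every fiber of $p$, then $p$ is a Serre
fibration.
\end{coro}

\begin{proof}
Let $Z$ be the space of pairs $(x,\omega)$, where $x\in E$ and $\omega$
is a path in $F$ starting at $\psi(x)$.
The map $Z\to E\times F$, $(x,\omega)\mapsto(x,\omega(1))$, is a
fibration, so its composite with $E\times F\to X\times F$ is a
microfibration. The fibers of the composite are the homotopy fibers of
the restrictions of $\psi$, so Fact~\ref{fact:weiss} applies to it.
Thus $Z\to X$ is a Serre fibration, and so is its retract $E\to X$.
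\end{proof}

\section{Functions without triple zeros}
\label{sect:triple}

Let $B$ be the set of non-zero row vectors in $\RR^3$, and write
$jf=(f,f',f'')$. If $f$ is the height of $\gamma$, then $jf$ is the last
row of $J_\gamma$.
Let $C_Q\subset B$ be the set of last rows of matrices in $Q\,\Up$.
This convex set consists of the vectors whose first non-zero entry has
the same position and sign as in the last row of $Q$.
For instance, $C_I=\{(0,0,s):s>0\}$.
Let $\cB_Q\simeq\Omega\Ss^2$ be the space of continuous paths in $B$ from
$C_I$ to $C_Q$. Taking the height defines a map
\[
h:\cL_Q\longrightarrow\cH_Q=\{f\in C^\infty([0,1])\;:\;jf\in\cB_Q\}.
\]
Each $f\in\cH_Q$ has finitely many zeros.
Its order of vanishing at each endpoint is prescribed, so interior zeros
cannot tend to an endpoint along a convergent sequence in $\cH_Q$.

\begin{prop}
\label{prop:jet}
The map $j:\cH_Q\to\cB_Q$ is a weak equivalence.
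\end{prop}

We compare two fibrations, as Smale \cite{Smale} does for immersed
curves. The principle that a microflexible condition satisfies the
$h$-principle when concatenation is invertible is developed by Kupers
\cite{Kupers}.

An \emph{arc} from $p$ to $q$ is a $C^2$ function $f$ on a compact
interval such that $jf$ is a path in $B$ from $p$ to $q$.
Spaces of arcs carry the $C^2$ topology.

\begin{lemma}
\label{lemma:connected}
For $p,q\in B$, the space of arcs from $p$ to $q$ on a given interval is
non-empty and path connected.
\end{lemma}

\begin{proof}
Take the interval to be $[0,1]$. The arcs form an open subset of the
affine space of $C^2$ functions with end jets $p$ and $q$, in which
smooth functions are dense.
Let $f_s$, $s\in[0,1]$, be a segment of smooth functions in this affine
space, and put $u_b=t^3(1-t)^3(b_0+b_1t+b_2t^2)$.
For each $(s,t)\in[0,1]\times(0,1)$ exactly one $b\in\RR^3$ satisfies
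$j(f_s+u_b)(t)=0$, and it depends smoothly on $(s,t)$.
Hence, for almost every $b$, all the functions $f_s+u_b$ are arcs.
This proves existence and, taking $b$ small, connectedness.
\end{proof}

Let $\cE$ be the space of arcs on $[0,1]$ starting in $C_I$.
Put $\ev(f)=jf(1)$ and $\cE_q=\ev^{-1}(q)$.
Fix a diffeomorphism $\phi:[0,1]\to[0,2]$ which is the identity on
$[0,\frac34]$ and a translation near $1$.
For $f\in\cE_q$ and an arc $a$ from $q$ to $r$ on $[1,2]$, set
$f*a=(f\cup a)\circ\phi\in\cE_r$.

\begin{lemma}
\label{lemma:append}
The map $\cE_q\to\cE_r$, $f\mapsto f*a$, is a homotopy equivalence.
\end{lemma}

\begin{proof}
Choose an arc $b$ from $r$ to $q$. By symmetry it suffices to show that
$f\mapsto(f*a)*b$ is homotopic to the identity of $\cE_q$.

We first deform $\cE_q$ into a subspace whose members all agree on
$[\frac34,1]$. The order of vanishing at $1$ is fixed, so a partition of
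unity gives a continuous $\epsilon:\cE_q\to(0,\frac12]$ such that $f$ has
no zero in $[1-\epsilon(f),1)$.
Reparametrize by an isotopy which depends continuously on $\epsilon(f)$
and is the identity near the endpoints, so that $f$ has no zero in
$[\frac12,1)$. The sign of $f$ there is determined by $q$.
Fix one such function $f_0$, and a smooth $\chi:[0,1]\to[0,1]$ equal to
$0$ on $[0,\frac58]$ and to $1$ on $[\frac34,1]$.
The homotopy $f+s\chi(f_0-f)$ creates no zeros and makes $f$ equal to
$f_0$ on $[\frac34,1]$.

For such $f$, the functions $f$ and $(f*a)*b$ agree on $[0,\frac34]$.
On $[\frac34,1]$ they are two arcs with the same end jets, both
independent of $f$. Join these arcs using Lemma~\ref{lemma:connected}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jet}]
The map $\ev:\cE\to B$ is a microfibration, being the restriction to an
open set of a linear map onto $\RR^3$.
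Given $r\in B$, take an arc from $r$ to $r$. Adding small polynomials to
it gives arcs $a_q$ from $q$ to $r$, continuous in $q$ in a neighborhood
$O$ of $r$. By Lemma~\ref{lemma:append}, Corollary~\ref{coro:weiss}
applies over $O$ with $\psi(f)=f*a_{\ev(f)}$.
Thus $\ev$ is a Serre fibration locally, and therefore globally.

The space $\cE$ is contractible, since $s^{-2}f(st)$ deforms $f$ to
$f''(0)t^2/2$ as $s\to0$. So is the space of all paths in $B$ starting in
$C_I$. Hence $j$ is a map between two Serre fibrations over $B$ with
contractible total spaces. It is then a weak equivalence on fibers, and
also over the convex set $C_Q$.
Finally, $\cH_Q\subset\ev^{-1}(C_Q)$ is a homotopy equivalence by
Fact~\ref{fact:palais}.
\end{proof}

\section{Curves of given height}
\label{sect:height}

We shall rebuild a curve from its height by two choices, each made in a
convex set. As in the Whitney--Graustein argument \cite{Whitney}, we
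first choose a tangent direction, here that of the plane curve
$\gamma/f$. The classical duality of spherical curves (see
\cite{Arnold2}) allows us to do this across the zeros of $f$.

Every curve $\sigma$ satisfies
$(\sigma\times\sigma')\times(\sigma\times\sigma')'=W_\sigma\,\sigma$ and
$W_{\sigma\times\sigma'}=W_\sigma^2$. Therefore
\[
\sigma=\frac{\gamma\times\gamma'}{\sqrt{W_\gamma}},
\qquad \gamma=\sigma\times\sigma'
\]
are mutually inverse homeomorphisms of the space of smooth curves with
$W>0$. We call $\sigma$ the \emph{dual} of $\gamma$.
Duality exchanges the first and last vectors of the frame, so
$\fF_\sigma=\fF_\gamma D$, where $D$ has columns $e_3,-e_2,e_1$.

Write $\sigma=(c,x)\in\CC\times\RR=\RR^3$, and let $\wedge$ denote the
determinant in $\CC=\RR^2$. If $f$ is the height of $\gamma$, then
\begin{gather}
f=c\wedge c',\qquad
W_\sigma=fx''-f'x'+(c'\wedge c'')\,x,
\label{eq:W}\\
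f'\gamma-f\gamma'=e_3\times(\gamma\times\gamma')
=\sqrt{W_\gamma}\;(ic,0).
\label{eq:node}
\end{gather}
Differentiating $f=c\wedge c'$ twice shows that $c'\wedge c''=f''$
wherever $c=0$.

Fix $f\in\cH_Q$, and let $k=k(f)$ be the number of its double zeros in
$(0,1)$. Let $d$ be the polynomial whose roots are the double zeros of
$f$ in $[0,1]$, each taken once, normalized by $d'(0)=1$.
Then $g=f/d^2$ is smooth and $g(0)>0$.
For each smooth function $\mu>0$ define
\begin{equation}
\label{eq:cmu}
c_\mu=-i\,d\,\mu^{-1/2}e^{i\theta},\qquad
\theta(t)=\int_0^t\mu g,
\end{equation}
so that $c_\mu\wedge c_\mu'=d^2\theta'/\mu=f$.

If $\gamma\in\cL_Q$ has height $f$ and dual $(c,x)$, then $c=c_\mu$ for a
unique $\mu$. Indeed, by \eqref{eq:node}, $c$ vanishes exactly at the
roots of $d$, and $c'\ne0$ there because $W_\sigma\ne0$.
So $c/d$ is smooth and nowhere zero.
Its value at $0$ is a positive multiple of $-i$, since $\fF_\sigma(0)=D$.
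Write it as $-i\mu^{-1/2}e^{i\theta}$ with $\theta(0)=0$; the equation
$c\wedge c'=f$ then says that $\theta'=\mu g$.
We define the \emph{angle} of $\gamma$ to be
\begin{equation}
\label{eq:Theta}
\Theta(\gamma)=k\pi+\theta(1)=k\pi+\int_0^1\mu g.
\end{equation}

\begin{lemma}
\label{lemma:x}
There is a number $\omega_Q$, depending only on $Q$, with the following
property. The set of functions $x$ such that $(c_\mu,x)$ is the dual of a
curve in $\cL_Q$ is convex, and it is non-empty if and only if
$k\pi+\int_0^1\mu g\equiv\omega_Q\pmod{2\pi}$.
\end{lemma}

\begin{proof}
Put $c=c_\mu$ and $\sigma=(c,x)$, and let $Lx$ be the linear expression
for $W_\sigma$ in \eqref{eq:W}. Its three coefficients have no common
zero. The conditions on $x$ are
\[
Lx>0,\qquad J_\sigma(0)\in D\,\Up,\qquad J_\sigma(1)\in QD\,\Up,
\]
and all three are convex. The second follows from the first:
$Lx(0)=f''(0)x(0)$ forces $x(0)>0$, while $c(0)=0$ and $c'(0)$ is a
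positive multiple of $-i$.

The third condition holds for some $2$-jet of $x$ at $1$ if and only if
the $2\times3$ matrix $(c,c',c'')(1)$ lies in the same right $\Up$-orbit
as the top two rows of $QD$.
By column reduction, the orbits of matrices $(a_1,a_2,a_3)$ of rank two
are classified by two invariants:
\begin{itemize}
\item the position and sign of the first non-zero entry of
$(a_1\wedge a_2,\,a_1\wedge a_3,\,a_2\wedge a_3)$;
\item the oriented direction of the first non-zero column.
\end{itemize}
For our two matrices, the vectors of minors are $(f,f',c'\wedge c'')(1)$
and the last row of $Q$. The first invariant therefore agrees, since
$jf(1)\in C_Q$. Just before $1$ the sign of $d$ is $(-1)^k$.
Hence the first non-zero column of $(c,c',c'')(1)$ has direction
$\pm i e^{i(k\pi+\theta(1))}$, with the plus sign exactly when $1$ is a
double zero of $f$. This sign depends only on $Q$, so agreement of the
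second invariant is a congruence of the stated form.

Assume the congruence. Let $Z$ be the finite set consisting of $1$ and
the zeros of $f$. For each $\tau\in Z$ choose a quadratic polynomial
$x_\tau$ with $Lx_\tau(\tau)>0$, taking $x_1$ to satisfy the third
condition. Choose a smooth $w>0$ on $[0,1]$ which equals $Lx_\tau$ near
each $\tau\in Z$. We solve $Lx=w$ from right to left, starting with
$x=x_1$ near $1$. Between consecutive points of $Z$ this is a
non-singular linear ODE of order two. Its homogeneous solutions are the
functions $\ell(c)$, with $\ell:\CC\to\RR$ real linear, because the two
coordinates of $c$ are solutions with Wronskian $f\ne0$.
Thus, just to the right of the next point $\tau\in Z$, we have
$x=x_\tau+\ell(c)$ for some $\ell$.
This formula continues the solution smoothly through $\tau$.
After finitely many steps $x$ is defined on $[0,1]$.
\end{proof}

Let $\cL(f,\alpha)$ be the set of curves in $\cL_Q$ with height $f$ and
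angle $\alpha$.

\begin{prop}
\label{prop:fiber}
Let $\alpha\in\omega_Q+2\pi\ZZ$. If $f\ge0$ and $\alpha\le k(f)\pi$, then
$\cL(f,\alpha)$ is empty. Otherwise it is weakly contractible.
\end{prop}

\begin{proof}
Consider the convex set $M=\{\mu>0:\int_0^1\mu g=\alpha-k\pi\}$.
Since $g(0)>0$, the integral takes every real value if $f$ is negative
somewhere, and exactly the positive values if $f\ge0$.
So $M$ is empty precisely in the stated case.
The map $\mu\mapsto c_\mu$ is an embedding, because division by $d$ is
continuous in the $C^\infty$ topology.
The duals of curves in $\cL_Q$ form an open subset of a space defined by
linear conditions on end jets, and $(c,x)\mapsto c$ forgets a coordinate.
Restricting over $\{c_\mu:\mu\in M\}$, we see that $\cL(f,\alpha)\to M$
is a microfibration. Its fibers are non-empty and convex by
Lemma~\ref{lemma:x}, so Fact~\ref{fact:weiss} applies.
\end{proof}

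We need two further properties of the angle, both concerning curves of
non-negative height.

\begin{lemma}
\label{lemma:constant}
The angle is locally constant on $\{\gamma\in\cL_Q:h(\gamma)\ge0\}$.
\end{lemma}

\begin{proof}
Given such a curve, choose $s>0$ so that $u=c+sc'$ does not vanish at
$1$. Then $u$ vanishes nowhere: we have $c\wedge u=sf$, and the zeros of
$f$ in $[0,1)$ are double, so that $u=sc'\ne0$ there.
These zeros cut $(0,1)$ into $k+1$ intervals.
On each interval the angle from $c$ to $u$ lies in $(0,\pi)$ and tends to
$0$ at the left end. On each of the first $k$ intervals it tends to $\pi$
at the right end. The rotations of $c$ along the intervals add up to
$\theta(1)$, so the total rotation of $u$ lies in $[\Theta,\Theta+\pi]$.
The same $s$ works for nearby curves, and the total rotation of $u$
varies continuously. As $\Theta$ is fixed modulo $2\pi$, it is locally
constant.
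\end{proof}

\begin{lemma}
\label{lemma:convex}
A curve $\gamma\in\cL_Q$ is convex if and only if its height is positive
on $(0,1)$ and $\Theta(\gamma)\le\pi$.
\end{lemma}

\begin{proof}
Suppose that $f>0$ on $(0,1)$ and $\Theta\le\pi$.
By \eqref{eq:node} and \eqref{eq:cmu}, $(\gamma/f)'$ is a negative
multiple of $(e^{i\theta},0)$ on $(0,1)$, where $\theta'>0$ and
$0<\theta<\pi$. So, for a linear form $\ell\ne0$, either $\ell(\gamma)/f$
is a non-zero constant or its derivative has at most one zero, counted
with multiplicity. Rolle's theorem shows that $\gamma$ is convex.

Conversely, let $\gamma$ be convex. For $s\in(0,1)$ the function
$t\mapsto\langle\sigma(s),\gamma(t)\rangle$ has a double zero at $s$ with
positive second derivative, and no other zero in $(0,1)$.
Thus $\langle\sigma(s),\gamma(t)\rangle\ge0$ on $[0,1]^2$.
Taking $s=0$ gives $f\ge0$, so $\theta$ is strictly increasing.
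Taking $t=0$ gives $d\sin\theta\ge0$. If $k=0$, it follows that
$\Theta\le\pi$, as required.
Otherwise $d$ changes sign at the first interior zero $\tau$ of $f$, and
so $\theta(\tau)=\pi$. Then $c(\tau)=0$, $f''(\tau)>0$, and $c'(\tau)$ is
a positive multiple of $-i$.
The argument used at $0$ in Lemma~\ref{lemma:x} gives
$\fF_\gamma(\tau)=I$.
For small $\epsilon>0$, the function
$\langle\gamma,e_3-\epsilon e_1\rangle$ is now negative at $0$ and
$\tau$, and positive at $\tau/2$ and at some point after $\tau$.
It has three zeros in $(0,1)$, a contradiction.
\end{proof}

\section{The universal cover}
\label{sect:cover}

Fix $z\in\Ss^3$ and put $Q=\Pi(z)$. Let $\cG_Q$ be the space of
continuous paths in $GL_3^+$ from $\Up$ to $Q\,\Up$.
Since $GL_3^+\cong SO_3\times\Up$, it deformation retracts onto the space
of paths in $SO_3$ from $I$ to $Q$.
Lifting to $\Ss^3$ splits it as $\cG_z\sqcup\cG_{-z}$, with
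$\cG_z\simeq\Omega\Ss^3$, and $\gamma\in\cL_z$ if and only if
$J_\gamma\in\cG_z$.
Let $R_\varphi$ be the rotation by $\varphi$ about $e_3$.
Replacing a path $\Gamma(t)$ by $R_{2\pi t}\Gamma(t)$ exchanges $\cG_z$
and $\cG_{-z}$ and preserves the last row.

Up to homotopy equivalence, the last row map $r:\cG_z\to\cB_Q$ is the map
of path spaces induced by the Hopf fibration $\Ss^3\to\Ss^2$,
$v\mapsto e_3^\top\Pi(v)$.
The components of the fiber through $\Gamma$ are represented by the paths
$R_{4\pi nt}\Gamma(t)$, $n\in\ZZ$.
By the homotopy exact sequence, $r$ lifts to a weak equivalence
$\tilde r$ from $\cG_z$ to the universal cover $\tilde\cB$ of $\cB_Q$, and
\begin{equation}
\label{eq:deck}
\tilde r(R_{4\pi t}\Gamma)=T\,\tilde r(\Gamma)
\end{equation}
for a generator $T$ of the infinite cyclic deck group.

Let $\tilde\cH\to\cH_Q$ be the pullback of $\tilde\cB$ by $j$.
By Proposition~\ref{prop:jet}, it is the universal cover of $\cH_Q$, and
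$\tilde\cH$ is weakly equivalent to $\Omega\Ss^3$.
The height map $h$ forgets two coordinates and is onto by
Proposition~\ref{prop:fiber}, so it is a microfibration.
Hence so is its lift
\[
\tilde h:\cL_z\to\tilde\cH,\qquad
\tilde h(\gamma)=\bigl(h(\gamma),\tilde r(J_\gamma)\bigr).
\]

\begin{lemma}
\label{lemma:deck}
Let $\gamma_0\in\cL_z$ and $\gamma_1\in\cL_Q$ have the same height, and
write $\Theta(\gamma_1)-\Theta(\gamma_0)=2\pi n$.
Then $\gamma_1\in\cL_{(-1)^nz}$.
If $n$ is even, then $\tilde h(\gamma_1)=T^{n/2}\tilde h(\gamma_0)$.
\end{lemma}

\begin{proof}
Let $f$ be the height, and let $\theta_0,\theta_1$ be the functions in
\eqref{eq:cmu} for the two curves.
Put $\Gamma=R_{\theta_1-\theta_0}J_{\gamma_0}\in\cG_Q$.
Both $\Gamma$ and $J_{\gamma_1}$ have last row $jf$.
By \eqref{eq:node}, each takes $(f',-f,0)^\top$ to
$(d\,e^{i\theta_1},0)$ times a continuous positive function.
So $A=J_{\gamma_1}\Gamma^{-1}$ has last row $(0,0,1)$ and positive
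determinant, and it maps $(e^{i\theta_1},0)$ to a positive multiple of
itself (at the roots of $d$, by continuity).
All the eigenvalues of $A$ are therefore positive, and the segment from
$\Gamma$ to $J_{\gamma_1}$ lies in $\cG_Q$.
Next deform $\theta_1-\theta_0$ linearly to $2\pi nt$.
We have joined $J_{\gamma_1}$ to $R_{2\pi nt}J_{\gamma_0}$ in $\cG_Q$
without changing the last row. Now use \eqref{eq:deck}.
\end{proof}

Let $\cP\subset\cH_Q$ be the set of non-negative functions.
It is closed and convex. If it is non-empty, it contains
$f_*=t^2(1-t)^\nu$, where $\nu\in\{0,1,2\}$ is the order of vanishing at
$1$ prescribed by $Q$.
Its preimage in $\tilde\cH$ is then a disjoint union of copies of $\cP$,
which we call \emph{sheets}. For $y\in\tilde\cH$ above $f$ we write
$k(y)=k(f)$.

\begin{prop}
\label{prop:model}
If $\cP$ is empty, then neither $z$ nor $-z$ is convex, and
$\tilde h:\cL_z\to\tilde\cH$ is a weak equivalence.
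Otherwise there are a number $\alpha_z\in(0,4\pi]$ and a labeling
$\cP_\alpha$ of the sheets by $\alpha\in\alpha_z+4\pi\ZZ$ such that:
\begin{enumerate}
\item[(a)] $\tilde h$ is a weak equivalence from $\cL_z$ onto
\[
\cU=\tilde\cH\smallsetminus
\bigcup_\alpha\{y\in\cP_\alpha:k(y)\pi\ge\alpha\};
\]
\item[(b)] $z$ is convex if and only if $\alpha_z\in(0,\pi]$, and $-z$ is
convex if and only if $\alpha_z\in(2\pi,3\pi]$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:fiber} and Lemma~\ref{lemma:deck}, every
$f\in\cH_Q$ is the height of some curve in $\cL_z$.
Lemma~\ref{lemma:deck} then gives a unique function
$\tilde\Theta:\tilde\cH\to\RR$ (not continuous) with
\[
\tilde\Theta\circ\tilde h=\Theta,\qquad
\tilde\Theta\circ T=\tilde\Theta+4\pi.
\]
It also shows that $\tilde h^{-1}(y)=\cL(f,\tilde\Theta(y))$ for $y$
above $f$. By Proposition~\ref{prop:fiber}, this fiber is empty if
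$f\in\cP$ and $k(f)\pi\ge\tilde\Theta(y)$, and weakly contractible
otherwise. By Fact~\ref{fact:weiss}, $\tilde h$ is a weak equivalence
onto its image. Together with Lemma~\ref{lemma:convex}, this settles the
case of empty $\cP$.

We claim that $\tilde\Theta$ is constant on each sheet.
Take a path in a sheet and a point on the path.
After applying a large power of $T$, we may assume that this point is in
the image of $\tilde h$. The path then lifts to $\cL_z$ near that point,
and Lemma~\ref{lemma:constant} shows that $\tilde\Theta$ is locally
constant along it. This proves the claim.
Label each sheet by its value of $\tilde\Theta$; then (a) follows.

The lift of $f_*$ to $\cP_{\alpha_z}$ lies in $\cU$, so $\alpha_z$ is the
least angle of a curve in $\cL_z$ of non-negative height, and it is
attained by a curve of height $f_*$.
By Lemma~\ref{lemma:convex}, $z$ is convex if and only if
$\alpha_z\le\pi$.
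Lemma~\ref{lemma:deck} gives $\alpha_{-z}\equiv\alpha_z+2\pi\pmod{4\pi}$,
which completes (b).
\end{proof}

\section{Non-negative functions}
\label{sect:nonneg}

It remains to find the homotopy type of $\cU$ when $\cP$ is non-empty.
Define
\[
\cY=\tilde\cH\smallsetminus\bigcup_\alpha\cP_\alpha,\qquad
\cA_\alpha^m=\cY\cup\{y\in\cP_\alpha:k(y)\le m\}
\quad(-1\le m\le\infty),
\]
so that $\cA_\alpha^{-1}=\cY$.

\begin{lemma}
\label{lemma:Y}
The inclusion $\cY\subset\tilde\cH$ is a weak equivalence.
\end{lemma}

\begin{proof}
It suffices to prove this for $\cH_Q\smallsetminus\cP\subset\cH_Q$.
The members of a compact family in $\cH_Q$ are all positive on some
interval $(0,\epsilon)$. Let $\beta\ge0$ be a bump function supported
there whose only critical point with $\beta>0$ is a non-degenerate
maximum of value $1$.
The homotopy $(1-2s\beta)f$, $s\in[0,1]$, creates no triple zeros.
It leaves the negative values of $f$ untouched and ends outside $\cP$.
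Hence the inclusion is onto on $\pi_0$ and all relative homotopy groups
vanish.
\end{proof}

\begin{lemma}
\label{lemma:cell}
The sets $\cA_\alpha^m$ are open. For $0\le m<\infty$, the space
$\cA_\alpha^m$ is obtained from $\cA_\alpha^{m-1}$, up to weak
equivalence, by attaching one $m$-cell.
\end{lemma}

\begin{proof}
Let $\cS=\{f\in\cP:k(f)=m\}$. Recording the interior zeros
$t_1<\dots<t_m$ maps $\cS$ to an open simplex.
This map has convex fibers and the section $f_*\prod_i(t-t_i)^2$, so
$\cS$ is contractible.

A function $f\in\cH_Q$ close to $f_0\in\cS$ has one non-degenerate local
minimum $t_i(f)$ near each interior zero of $f_0$.
Let $a_i(f)$ be the value there. Then $f\in\cP$ if and only if all
$a_i(f)\ge0$, and in that case $k(f)$ is the number of vanishing
$a_i(f)$. Thus $k$ is upper semicontinuous on $\cP$, which proves
openness.

Choose smooth functions $\beta_1,\dots,\beta_m$, depending continuously
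on $(t_1,\dots,t_m)$, with $\beta_i=1$ near $t_i$ and $\beta_i=0$ near
$0$, $1$ and the other $t_j$.
On $\cS\times\RR^m$ put $\Psi(f,a)=f+\sum a_i\beta_i$.
This map is the identity on $\cS\times\{0\}$.
Near each $(f_0,0)$ it is a homeomorphism onto a neighborhood of $f_0$ in
$\cH_Q$, with inverse $f\mapsto(f-\sum a_i(f)\beta_i,\;a(f))$.
The spaces are metrizable, so the usual shrinking argument for tubular
neighborhoods applies: $\Psi$ embeds $\{(f,a):|a|<\epsilon(f)\}$ as an
open set $N$, for some continuous $\epsilon:\cS\to(0,\infty)$.

The set $N$ is contractible. Lift it to a neighborhood of the copy of
$\cS$ in $\cP_\alpha$, and shrink $\epsilon$ so that the lift lies in
$\cA_\alpha^m$. Then $\cA_\alpha^m$ is the union of the open sets
$\cA_\alpha^{m-1}$ and $N$, whose intersection is
$N\smallsetminus\cS\simeq\Ss^{m-1}$ (empty if $m=0$).
A union of two open sets is weakly equivalent to their homotopy pushout
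over the intersection, and the lemma follows.
\end{proof}

The attaching maps need not be computed: Lemma~\ref{lemma:Y} forces the
cells to cancel in pairs.

\begin{lemma}
\label{lemma:parity}
If $m$ is odd, the inclusion $\cY\subset\cA_\alpha^m$ is a weak
equivalence. If $m$ is even, it extends to a weak equivalence
$\cY\vee\Ss^m\to\cA_\alpha^m$.
\end{lemma}

\begin{proof}
The open sets $\cA_\alpha^\infty$ cover $\tilde\cH$, and any two of them
meet in $\cY$. By excision and Lemma~\ref{lemma:Y},
\[
\bigoplus_\alpha H_*(\cA_\alpha^\infty,\cY)=H_*(\tilde\cH,\cY)=0.
\]
By Lemma~\ref{lemma:cell}, each summand is computed by a cellular complex
\[
0\longleftarrow\ZZ\xleftarrow{\;\partial_1\;}\ZZ
\xleftarrow{\;\partial_2\;}\ZZ\xleftarrow{\;\partial_3\;}\cdots.
\]
This complex is exact, so $\partial_m$ is an isomorphism for odd $m$ and
zero for even $m$. Hence $H_*(\cA_\alpha^m,\cY)=0$ for odd $m$.

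The space $\cY$ is simply connected, being weakly equivalent to
$\Omega\Ss^3$. As $\partial_1$ is an isomorphism, the $1$-cell joins the
$0$-cell to $\cY$. All later cells have dimension at least two, so
$\cA_\alpha^m$ is simply connected for $m\ge1$.
Whitehead's theorem now gives the odd case.

For $m=0$ we are just adding a point. Let $m\ge2$ be even.
The attaching map of the $m$-cell is null-homotopic in $\tilde\cH$.
By the odd case and Lemma~\ref{lemma:Y}, the inclusion
$\cA_\alpha^{m-1}\subset\tilde\cH$ is a weak equivalence, so the
attaching map is already null-homotopic in $\cA_\alpha^{m-1}$.
Attaching the cell therefore amounts to taking a wedge with $\Ss^m$.
\end{proof}

\section{Proof of the theorems and final remarks}
\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{theo:mainplus}]
Apply Proposition~\ref{prop:model}. If $\cP$ is empty, we are in the
third case and $\cL_z\simeq\tilde\cH\simeq\Omega\Ss^3$.
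Otherwise let $m\in\{0,1,2,3\}$ satisfy $m\pi<\alpha_z\le(m+1)\pi$. Then
\[
\cU=\bigcup_{n\ge0}\cA_{\alpha_z+4\pi n}^{\,m+4n}.
\]
These open sets meet pairwise in $\cY$, so $\cU$ is weakly equivalent to
their homotopy pushout over $\cY$.
By Lemmas~\ref{lemma:Y} and~\ref{lemma:parity},
\[
\cL_z\simeq
\begin{cases}
(\Omega\Ss^3)\vee\Ss^m\vee\Ss^{m+4}\vee\Ss^{m+8}\vee\cdots, & m=0,2,\\
\Omega\Ss^3, & m=1,3.
\end{cases}
\]
By Proposition~\ref{prop:model}(b), $m=0$ means that $z$ is convex and
$m=2$ means that $-z$ is convex.
As noted in Section~\ref{sect:topology}, the weak equivalences yield
homotopy equivalences.

A small circle traversed once is convex and belongs to $\cL_{-\one}$, so
$-\one$ and $\one$ fall under the first and second cases.
For $z=\bfi$ we have $Q=\operatorname{diag}(1,-1,-1)$.
Every $f\in\cH_Q$ then satisfies $f(1)=f'(1)=0>f''(1)$, so $\cP$ is
empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
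The statement about $\cL_{+\one}$ is the case $z=\one$ above.
For $z=-\one$, the isolated point of the wedge corresponds to the
component $\{y\in\cP_{\alpha_z}:k(y)=0\}$ of $\cU$.
By Lemma~\ref{lemma:convex}, its preimage under $\tilde h$ is
$\cL_{-\one,c}$. Thus $\cL_{-\one,c}$ is a contractible component, and
its complement $\cL_{-\one,n}$ is equivalent to
$(\Omega\Ss^3)\vee\Ss^4\vee\Ss^8\vee\cdots$.
\end{proof}

Little's theorem and the contractibility of $\cL_{-\one,c}$ were not
assumed; they are recovered along the way.
Restricting $\tilde h$ over $\cY$ also gives a simple $h$-principle: the
map $\gamma\mapsto J_\gamma$ is a weak equivalence from the set of curves
in $\cL_z$ which enter the open southern hemisphere to
$\cG_z\simeq\Omega\Ss^3$.
This set takes over the role of the complicated curves of \cite{S}.

Finally, a circle traversed $n$ times has angle $(2n-1)\pi$, so it maps
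to the sheet responsible for $\Ss^{2n-2}$.
This agrees with the codimension of the multiconvex curves of
multiplicity $n$ in \cite{S}.
The last cell of that sheet comes from curves whose duals return $2n-2$
times to their starting point on the sphere before closing up.
These should be compared with the flowers with $2n-1$ petals of
\cite{S1}.

\end{document}
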